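# The Price of Private Costs in Bug Bounty Schemes and Budgeted Procurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** A designer has a fixed prize and wants a crowd to find a bug. Search is unobservable, and its costs are private and independent. We ask how well the best of all schemes performs against a designer who knows every cost. First, schemes that do not elicit costs, including open contests with any crowd size and prize vector, guarantee no positive fraction of this benchmark. Second, a scheme with one round of reports always obtains the fraction $1-1/e$, for all cost distributions, all crowd sizes and arbitrarily correlated skills. No larger fraction can be guaranteed. Third, this follows from a general result on procurement. For additive values and any downward-closed constraint on who is hired and what is paid, $1-1/e$ of the first best is attainable in Bayes-Nash equilibrium, with feasibility and voluntary participation holding ex post. The number of budgets is irrelevant and no large-market assumption is needed. Lastly, if search is contractible, the optimal fractions under arbitrary convex payment constraints are $1-1/e$ for XOS values and $1/2$ for subadditive values.

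## 1 Introduction

A bug bounty program pays outsiders for reporting security flaws. Its designer does not know what a search would cost each researcher, cannot see who searches, and cannot pay more than the sum set aside. Gersbach, Mamageishvili and Pitsuwan (2023a), henceforth GMP, model such a program as a contest among agents who either search or abstain, following Ghosh and Kleinberg (2016) and Sarne and Lepioshkin (2017). They study how the probability of finding the bug responds to the crowd size, the prize vector, paid experts and artificial bugs. Later work develops these comparisons (Gersbach et al., 2023b, 2024). Their underlying question is how likely a discovery can be made with a given prize. This work addresses it for particular contest formats. We address it for all schemes.

The closest results are in budget-feasible mechanism design, which began with Singer (2010). There, a buyer with one budget hires agents with private costs and is compared with a buyer who knows the costs. For additive values, the optimal fraction for universally truthful mechanisms is $1/2$ (Chen et al., 2011; Gravin et al., 2020). Anari et al. (2014) obtain $1-1/e$ in large markets, where each agent is negligible, and show that even i.i.d. costs do not allow more. For submodular, XOS and subadditive values, Anagnostides et al. (2026) obtain $1/3$, $1/(e+1)$ and $1/(2e+1)$, and in large markets $1/2$, $1/e$ and $1/(2e)$. None of these mechanisms needs a prior. With a prior, Bei et al. (2012) obtain a constant for subadditive values. Ensthaler and Giebe (2014) solve the additive problem when the budget binds only in expectation, and Balkanski and Hartline (2016) approximate that relaxation by posted prices, with bounds that depend on the market size.

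These results do not cover a bounty. A prize that rewards discovery imposes one budget for every group of agents, since no group can expect more than the prize times its chance of finding the bug. Moreover, a single agent may need the entire prize.

We prove four results. First, schemes without cost reports can be arbitrarily far from the first best. Second, under any downward-closed constraint on hires and payments, a suitable system of correlated offers obtains $1-1/e$ of the first-best additive value. The same holds when an agent's value increases with what can be paid to him. Third, it follows that the optimal guarantee in the bug bounty problem is exactly $1-1/e$. Fourth, with contractible search, we determine the optimal guarantees for XOS and subadditive values. To our knowledge, these are the first tight guarantees for independent costs that hold at every market size and for any number of budgets. They use a known prior and Bayes-Nash equilibrium, and so do not subsume the prior-free results above.

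Several ingredients come from earlier work. Dualizing incentive constraints is standard (Cai et al., 2016), and Bergemann et al. (2026) bound every dual solution below by half of the first best in a model of trade. Alaei (2014) reduces many agents to one through an ex ante relaxation. Our reduction instead converts the agents one at a time inside the dual problem, and never relaxes feasibility. The hard cost distribution is that of Anari et al. (2014). The random quantile in Section 4.3 has the law used by Blumrosen and Dobzinski (2021) for bilateral trade, and the implementation of payments there is in the spirit of Border (1991).

Section 2 sets up the model and Section 3 contains the main results. Section 4 treats several bugs, several budgets and contractible search. Section 5 discusses the assumptions, and Section 6 concludes. Proofs are in the Appendix.

## 2 Model

The set of agents is $N=\{1,\dots,n\}$. Agent $i$ is risk neutral and privately knows his search cost $c_i$. Costs are independent, with arbitrary known distributions $F_i$ on $[0,\infty)$. For a vector $x$ we write $x(A)=\sum_{i\in A}x_i$. Throughout,
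$$\gamma\equiv 1-1/e.$$

Let $D\subseteq N$ be the random set of agents who would find the bug if they searched. It is unobserved and independent of the costs, and its law is known and arbitrary. If the agents in $S$ search, the probability of success is
$$P(S)\equiv\Pr(D\cap S\neq\varnothing).$$
In GMP, each agent belongs to $D$ independently with probability $q$. We also allow unequal skills, overlapping specialties, and a bug that may not exist.

A *scheme* has three stages. The designer first exchanges messages with the agents, and may randomize. The agents then decide simultaneously and unobservably whether to search. Finally, the designer sees who found the bug and makes non-negative payments whose sum is at most $V$. The solution concept is Bayes-Nash equilibrium.

Suppose the agents in $S$ search and only finders are paid. By Lemma A.1, they can be given expected prizes $x\in\mathbb R_+^S$ if and only if
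$$x(A)\le V P(A)\qquad\text{for all }A\subseteq S. \tag{1}$$
Call $S$ *affordable* if its cost vector satisfies (1). A designer who knows the costs can make exactly these sets search in a pure equilibrium. Our benchmark is the *first-best probability of success*
$$P^{FB}\equiv\mathbb E\big[\max\{P(S): S\text{ is affordable}\}\big].$$

It is convenient to work with quantiles. Let $Q_i(u)=\inf\{c\ge0:F_i(c)\ge u\}$ for $u\in[0,1]$. This function is non-decreasing and left-continuous, hence lower semicontinuous. When agent $i$ reports $c$, the designer draws $u_i$ uniformly from $[F_i(c-),F_i(c)]$. Under truthful reporting the $u_i$ are independent and uniform, $Q_i(u_i)=c_i$ almost surely, and
$$s>u_i\ \Rightarrow\ Q_i(s)\ge c_i,\qquad\qquad s\le u_i\ \Rightarrow\ Q_i(s)\le c_i. \tag{2}$$

## 3 Analysis

We first show that costs must be elicited. We then introduce a class of schemes that elicit them, prove a general guarantee for this class, and apply it to the bounty problem.

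### 3.1 Schemes without Reports

A scheme is *without reports* if the agents send no messages. The designer may still send private signals and use any payment rule. This covers every choice of crowd size and prize vector in GMP.

**Proposition 1.** *Let $V=q=1$ and $0<\varepsilon\le1/2$. Let each cost be $1-\varepsilon$ with probability $\varepsilon$, and $2$ otherwise. Then $P^{FB}=1-(1-\varepsilon)^n$, while every equilibrium of every scheme without reports succeeds with probability less than $4\varepsilon$.*

A low-cost agent searches only if he is almost sure to be alone. The designer cannot arrange this without learning who has a low cost.

### 3.2 Offer Schemes

We work in a more general environment. An *outcome* $(S,x)$ consists of a set $S$ of invited agents and an *allowance* $x_i\ge0$ for each $i\in S$. Agent $i$ may be promised any price up to $x_i$. Let $\mathcal X$ be the set of feasible outcomes.

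**Assumption 1.** *The set $\mathcal X$ contains the empty outcome, and $\{x:(S,x)\in\mathcal X\}$ is compact for each $S$. If $(S,x)\in\mathcal X$ and $i\in S$, then $(S\setminus\{i\},x_{-i})\in\mathcal X$.*

**Assumption 2.** *The value of an outcome is $W(S,x)=\sum_{i\in S}w_i(x_i)$, where each $w_i$ is non-negative, continuous and non-decreasing.*

Convexity is not required. The first-best value at the cost profile $c$ is
$$\mathrm{OPT}(c)\equiv\max\{W(S,x):(S,x)\in\mathcal X,\ x_i\ge c_i\text{ for all }i\in S\}.$$

An *offer scheme* maps the reported quantiles to a random outcome $(S,x)\in\mathcal X$ and to cutoffs $s_i\in[0,1]$ with $Q_i(s_i)\le x_i$ for $i\in S$. Each $i\in S$ is invited at the price $Q_i(s_i)$ and may refuse. Nobody else is paid. We require that for each $i$ there is a measure $\mu_i$ such that, when the others report truthfully,
$$\Pr(i\in S,\ s_i\in B\mid u_i)=\mu_i\big(B\cap(u_i,1]\big)\qquad\text{for all }u_i\text{ and all Borel sets }B. \tag{3}$$
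Thus each agent, taken alone, faces a random take-it-or-leave-it price whose law he cannot influence. Across agents the offers are coordinated so that they are always jointly feasible.

**Proposition 2.** *In an offer scheme, it is an equilibrium to report truthfully and accept every invitation, even if agents see the whole outcome before accepting. Every invited agent's price covers his cost.*

**Example 1.** In the setting of Proposition 1, invite one agent, chosen uniformly from those who report the low cost, at the price $1-\varepsilon$. This is an offer scheme, and it attains $P^{FB}$. ∎

### 3.3 The General Guarantee

The following is our main result.

**Proposition 3.** *Under Assumptions 1 and 2, for any independent cost distributions there is an offer scheme with*
$$\mathbb E[W(S,x)]\ \ge\ \gamma\,\mathbb E[\mathrm{OPT}(c)].$$

The idea is as follows. After discretization, (3) is a system of linear constraints. Dualizing it attaches to each agent a term that averages to zero whenever he faces a fixed price. We begin with all costs known and all values multiplied by $\gamma$. One agent at a time, we restore the full value and add the dual term. With the other agents' costs fixed, each step is a one-agent pricing problem, in which the rest of the environment appears only as a non-negative loss from inviting that agent. The best fixed price does at least as well as a fully informed designer who counts only the fraction $\gamma$ of the agent's value (Lemma A.2). Hence no step lowers the dual objective. Since the loss is carried along in full at each step, the factor $\gamma$ is paid only once.

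### 3.4 Probability of Success

The function $P$ is not additive, but the bounty problem still fits Assumption 2. Let $\mathcal X$ be given by (1), and let $w_i(x_i)=x_i/V$. When the whole prize is handed out, the expected prizes sum to $VP(S)$. So the allowances measure the probability of success.

**Proposition 4.** *The optimal guarantee in the bounty problem is $1-1/e$:*

*(i) For every $n$, every $V$, all independent cost distributions and every law of $D$, there is a scheme that pays only finders and succeeds in equilibrium with probability at least $\gamma P^{FB}$.*

*(ii) For every $\varepsilon>0$, there is an instance with ex ante identical agents in which $P^{FB}\ge1-\varepsilon$ and every equilibrium of every scheme succeeds with probability at most $\gamma+\varepsilon$.*

The scheme in (i) uses one round of reports, followed by invitations and a rule for sharing the prize. Part (ii) allows arbitrary communication and payments to agents who find nothing. So these additional instruments do not improve the guarantee.

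## 4 Extensions

### 4.1 Multiple Bugs

Suppose bug $b$ has detection set $D_b$ and prize $V_b$, and that prizes are proportional to the harm the bugs would cause. Replace $VP(A)$ in (1) by $\sum_bV_b\Pr(D_b\cap A\ne\varnothing)$. Lemma A.1 holds with the same proof, using one node for each bug and each realization of its detection set. Proposition 3 then gives the fraction $\gamma$ of the first-best expected harm averted.

### 4.2 Multiple Budgets

Suppose a buyer has value $w_i\ge0$ for agent $i$. The hired set must belong to a downward-closed family, and the payment vector must belong to a compact downward-closed set $\mathcal P\subseteq\mathbb R_+^n$. For example, $\mathcal P$ may describe any number of overlapping budgets.

**Proposition 5.** *For independent costs, there is a Bayesian incentive compatible mechanism that obtains the fraction $\gamma$ of the expected first-best value. It satisfies all constraints ex post, pays only hired agents, and pays each of them at least his cost. The fraction $\gamma$ is optimal, even with i.i.d. costs, interim participation, and a single budget that binds only in expectation.*

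### 4.3 Contractible Search

Suppose now that agents can commit, when they register, to search if called upon. Compliance could be checked through an artificial bug that every searcher finds, a device considered by GMP. Participation is then decided at the interim stage, and agents who are not called may receive a retainer.

This permits more general objectives. Let $v$ be a monotone set function with $v(\varnothing)=0$. It is *XOS* if it is a maximum of non-negative additive functions, and *subadditive* if $v(A\cup B)\le v(A)+v(B)$. Monotone submodular functions are XOS, so this covers multiple bugs with arbitrary harms. Let $\mathcal P\subseteq\mathbb R^n_+$ be compact, convex and downward closed. The first best maximizes $v(S)$ subject to the condition that paying each member of $S$ his cost, and others nothing, lies in $\mathcal P$.

**Proposition 6.** *For independent costs, there is a Bayesian incentive compatible and interim individually rational mechanism whose payment vector always lies in $\mathcal P$. It obtains the fraction $\gamma$ of the expected first-best value if $v$ is XOS, and $1/2$ if $v$ is subadditive. Both fractions are optimal, even with i.i.d. costs and a single budget that binds only in expectation.*

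The allocation rule is explicit. The designer divides all reported quantiles by a common random factor and computes the first best at the inflated profile. The main work is to show that the payments this rule requires on average can be made without ever leaving $\mathcal P$.

## 5 Discussions

### 5.1 Information and Equilibrium

Independence is essential to the proof of Proposition 3, which averages over one agent's cost while holding the others fixed. The designer must know the distributions. We show that truthful behavior is an equilibrium, not that it is dominant or the only one. The optimal prior-free guarantee for submodular values is not determined here.

The benchmark is the one customary in budget-feasible mechanism design: it must be affordable at each cost profile. We do not compare with an informed designer who also conceals the outcome and covers costs only on average.

### 5.2 Computation

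For each discretization, the scheme in Proposition 3 solves a linear program whose size is exponential in $n$. We make no claim of polynomial running time. In this generality, even the first best is NP-hard to compute.

### 5.3 Special Technologies

The instance in Proposition 4(ii) uses correlated detection. For the independent detection of GMP, part (i) applies, but the optimal fraction may be larger. We also do not know whether Proposition 6 holds with ex post participation.

## 6 Conclusion

With a fixed prize, an open contest can forgo almost the entire chance of discovery. One round of cost reports, followed by coordinated invitations, always secures $1-1/e$ of what a fully informed designer achieves, and no scheme can promise more. This constant does not depend on the size of the crowd, the overlap of skills or the number of budgets, because it comes from a pricing problem with a single agent.

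## A Preliminaries

**Lemma A.1.** *Fix $S$ and $x\in\mathbb R_+^S$. A rule that divides at most $V$ among the members of $D\cap S$ can give expected prizes $x$ if and only if (1) holds. In that case there is $x'\ge x$ that satisfies (1) and has $x'(S)=VP(S)$.*

**Proof of Lemma A.1.** Consider a network with the following arcs:

- from a source to each realization $d$ of $D$, with capacity $V\Pr(D=d)$;
- from $d$ to each $i\in d\cap S$, with infinite capacity;
- from each $i\in S$ to a sink, with capacity $x_i$.

The required rules correspond to flows of value $x(S)$. The cheapest cut that leaves exactly the agents in $A$ on the side of the sink has capacity $x(S\setminus A)+VP(A)$. The first claim follows from the max-flow min-cut theorem. For the second, give any unassigned part of the prize to a finder whenever there is one. ∎

The next lemma is the one-agent problem. A maximum over the empty set is $-\infty$.

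**Lemma A.2.** *Let $w$ be non-negative and non-decreasing, and let $a_1\le\dots\le a_m$ lie in $[0,\infty]$. Consider a set of options $z$, each with an allowance $x(z)\ge0$ and a loss $L(z)\ge0$. Define*
$$G_j=\max\Big\{0,\max_{z:\,x(z)\ge a_j}\big[\gamma w(x(z))-L(z)\big]\Big\},\qquad R=\max\Big\{0,\ \max_k\ \frac km\max_{z:\,x(z)\ge a_k}\big[w(x(z))-L(z)\big]\Big\},$$
*and suppose that all maxima over non-empty sets are attained. Then $\frac1m\sum_jG_j\le R$.*

**Proof of Lemma A.2.** The sequence $G_j$ is non-increasing, so we may assume $G_1>0$. Let $z_1$ attain $G_1$. Since $L\ge0$, we have $\gamma w(x(z_1))\ge G_1$.

Suppose $G_j>0$. If $x(z_1)\ge a_j$, then $z_1$ attains $G_j$. Otherwise, any option attaining $G_j$ has a larger allowance than $z_1$. In both cases $G_j$ is attained by an option $z_j$ with $\gamma w(x(z_j))\ge G_1$. Put $\beta=(1-\gamma)/\gamma$. Then
$$\frac{R}{j/m}\ \ge\ w(x(z_j))-L(z_j)\ =\ G_j+(1-\gamma)\,w(x(z_j))\ \ge\ G_j+\beta G_1 .$$
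Hence, for $0<y<G_1$, the fraction of indices $j$ with $G_j>y$ is at most $R/(y+\beta G_1)$. Integrating over $y$ gives
$$\frac1m\sum_jG_j\le\int_0^{G_1}\frac{R\,dy}{y+\beta G_1}=R\ln\frac{1+\beta}{\beta}=R\ln\frac1{1-\gamma}=R.\qquad∎$$

**Lemma A.3.** *Let $\xi$ have the distribution function $H(z)=\frac1{e(1-z)}$ on $[0,\gamma]$, with an atom of mass $1/e$ at zero. Then $\mathbb E\xi=1-2/e$, and every measurable $y:[0,\gamma]\to[0,1]$ satisfies*
$$\mathbb E\Big[\xi\, y(\xi)+\int_\xi^\gamma y(z)\,dz\Big]\ \ge\ \mathbb E[y(\xi)]-\frac1e .$$

**Proof of Lemma A.3.** The mean is $\int_0^\gamma(1-H)=1-2/e$. On $(0,\gamma)$ we have $zH'+H=H'$. By Fubini's theorem, the left-hand side equals
$$\int_0^\gamma y\,(zH'+H)\,dz=\int_0^\gamma yH'\,dz=\mathbb E[y(\xi)]-\frac{y(0)}e.\qquad∎$$

**Lemma A.4.** *Fix an equilibrium of a scheme. Let $y_i(c)$ be the probability that agent $i$ with cost $c$ searches, and let $b_i(c)$ be the expectation of his payment times the indicator that he finds the bug. Then:*

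*(i) $\sum_i\mathbb E[b_i(c_i)]$ is at most $V$ times the probability of success, and $b_i(c)\ge c\,y_i(c)$.*

*(ii) If the support of $F_i$ is an interval $[\underline c,\overline c]$, then $b_i(c)\ge c\,y_i(c)+\int_c^{\overline c}y_i$.*

**Proof of Lemma A.4.** The first claim holds because payments are non-negative and sum to at most $V$.

Let $U_i(c)$ be the equilibrium payoff, and let $r_i(c)$ be the expected payment received in the event that $i$ does not find the bug. Then
$$b_i(c)=c\,y_i(c)+U_i(c)-r_i(c).$$
Any type $c'$ can send the messages of type $c$ and never search. He then receives the same payment as type $c$ whenever that type would not have found the bug, and a non-negative payment otherwise. Hence $U_i(c')\ge r_i(c)$.

Taking $c'=c$ completes (i). For (ii), take $c'=\overline c$ and use the envelope formula $U_i(c)-U_i(\overline c)=\int_c^{\overline c}y_i$ (Myerson, 1981). It applies because any type can imitate both the messages and the search decisions of any other. ∎

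## B Proofs

**Proof of Proposition 1.** A single agent is affordable exactly when his cost is low, and he then finds the bug. This gives $P^{FB}$.

In any equilibrium, high-cost agents never search. Let $I$ be the set of agents who would search if their cost were low, given their signals and their own randomization. Without reports, $I$ is independent of the costs. Put $\bar k=\mathbb E|I|$ and $h(k)=1-(1-\varepsilon)^k$. The expected number of searchers is $\varepsilon\bar k$, and the probability of success is $\mathbb E\,h(|I|)$. By Lemma A.4(i) and the concavity of $h$,
$$(1-\varepsilon)\,\varepsilon\bar k\le\mathbb E\,h(|I|)\le h(\bar k).$$
The ratio $h(k)/k$ is decreasing, and for $\varepsilon\le1/2$,
$$\frac{h(4)}4=\varepsilon\Big(1-\frac32\varepsilon+\varepsilon^2-\frac14\varepsilon^3\Big)<\varepsilon(1-\varepsilon).$$
Hence $\bar k<4$. The probability of success is at most $\varepsilon\bar k<4\varepsilon$. ∎

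**Proof of Proposition 2.** By (3), every report and every acceptance rule gives an agent with cost $c$ at most $\int(Q_i(s)-c)^+\,d\mu_i(s)$. Truthful reporting and acceptance give $\int_{(u_i,1]}(Q_i(s)-c)\,d\mu_i(s)$, which equals this bound by (2). An invited agent has $s_i>u_i$, so his price covers his cost, again by (2). ∎

**Proof of Proposition 3.** The proof has four steps. The first three treat a discretized problem and the last passes to the limit.

**Step 1.** Fix $m$. Let $j_i=\lceil mu_i\rceil$, which is uniform on $\{1,\dots,m\}$, and write $a_i(k)=Q_i(k/m)$. A *choice* at the profile $j$ consists of an outcome $(S,x)\in\mathcal X$ and an index $k_i\in\{j_i,\dots,m\}$ with $a_i(k_i)\le x_i$ for each $i\in S$. For given $S$ and $(k_i)_{i\in S}$, we may fix an $x$ that maximizes $W$. This leaves finitely many choices.

Consider the linear program that selects a lottery over choices at each profile so as to maximize $\mathbb E[W]$, subject to the following constraint for all $i$ and $k$:
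$$\Pr(j_i=l,\ i\in S,\ k_i=k)\ \text{ is the same for all }l\le k. \tag{4}$$
It is feasible, since the designer can invite nobody. Constraint (4) confines these probabilities to a linear subspace. The orthogonal complement of this subspace consists of the arrays $\ell_i(l,k)$, $l\le k$, with
$$\sum_{l\le k}\ell_i(l,k)=0\qquad\text{for all }i,k. \tag{5}$$
By linear programming duality, the value of the program is
$$\min_{\ell\text{ satisfying (5)}}\ \mathbb E\Big[\max_{\text{choices at }j}\ \sum_{i\in S}\big(w_i(x_i)+\ell_i(j_i,k_i)\big)\Big]. \tag{6}$$

**Step 2.** Fix $\ell$ satisfying (5). For $r=0,\dots,n$, let $M_r(j)$ be the maximum of
$$\sum_{i\in S,\ i\le r}\big(w_i(x_i)+\ell_i(j_i,k_i)\big)\ +\ \gamma\sum_{i\in S,\ i>r}w_i(x_i)$$
over $(S,x)\in\mathcal X$ and the indices $k_i$. The members $i\le r$ must have $k_i\ge j_i$ and $a_i(k_i)\le x_i$. The members $i>r$ must have $a_i(j_i)\le x_i$. Then $M_0(j)=\gamma\,\mathrm{OPT}(a_1(j_1),\dots,a_n(j_n))$, and $M_n(j)$ is the inner maximum in (6).

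We claim that $\mathbb E M_r\ge\mathbb E M_{r-1}$ for $r\ge1$. Fix $j_{-r}$. The terms and constraints of the agents other than $r$ are the same in both problems and do not involve $j_r$. Let $\Psi$ be the largest sum of these terms over outcomes that exclude $r$.

Call an *option* $z$ an outcome that includes $r$, together with indices for the other agents, such that their constraints hold. Let $x(z)$ be the allowance of $r$. Let $L(z)$ be $\Psi$ minus the sum of the other agents' terms under $z$. Deleting $r$ preserves feasibility and leaves those terms unchanged, so $L(z)\ge0$.

Apply the notation of Lemma A.2 with $w=w_r$ and $a_k=a_r(k)$. The maxima are attained by compactness and continuity. By definition,
$$M_{r-1}(j)=\Psi+G_{j_r}.$$
Now fix $k$ and an option $z$ with $x(z)\ge a_r(k)$. In the problem defining $M_r$, use $z$ with $k_r=k$ when $j_r\le k$, and use the best outcome without $r$ otherwise. This gives
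$$M_r(j)\ge\Psi+\mathbf 1\{j_r\le k\}\big(w_r(x(z))-L(z)+\ell_r(j_r,k)\big).$$
Given $j_{-r}$, the index $j_r$ is uniform. So the terms in $\ell_r$ average to zero by (5), and
$$\mathbb E[M_r\mid j_{-r}]\ge\Psi+\frac km\big(w_r(x(z))-L(z)\big).$$
Maximizing over $k$ and $z$, and using $M_r\ge\Psi$, yields $\mathbb E[M_r\mid j_{-r}]\ge\Psi+R$. By Lemma A.2, this is at least $\mathbb E[M_{r-1}\mid j_{-r}]$. The claim follows, and the program has value at least $\mathbb E M_0$.

**Step 3.** Let $\overline W=\max_{\mathcal X}W$. The function $\mathrm{OPT}$ is non-increasing in the costs, and $Q_i(u_i)\ge a_i(j_i-1)$. The laws of $(j_i-1)_i$ and $(j_i)_i$ differ by at most $n/m$ in total variation. Hence the program has value at least
$$\gamma\big(\mathbb E[\mathrm{OPT}(c)]-n\overline W/m\big). \tag{7}$$
Take an optimal solution and put $s_i=k_i/m$. By (4), the probability $\Pr(i\in S,\,k_i=k\mid j_i=l)$ has a common value for $l\le k$. Let $\mu_i^m$ place this mass at $k/m$. Taking $l=1$ shows that the total mass is at most one. For every continuous $f$,
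$$\mathbb E\big[\mathbf 1\{i\in S\}f(u_i,s_i)\big]=\int\!\!\int_0^sf(u,s)\,du\,d\mu_i^m(s). \tag{8}$$

**Step 4.** The tuples $(u,S,x,s)$ with $(S,x)\in\mathcal X$ and $Q_i(s_i)\le x_i$ for $i\in S$ form a compact set, because each $Q_i$ is lower semicontinuous. Along a subsequence of $m$, the joint laws of these tuples converge weakly, and each $\mu_i^m$ converges weakly to some $\mu_i$.

In the limit, $u$ is still uniform. Equation (8) holds with $\mu_i$, since its inner integral is continuous in $s$. By (7) and the continuity of $W$, the expected value is at least $\gamma\,\mathbb E[\mathrm{OPT}(c)]$. Define the scheme as the conditional law of $(S,x,s)$ given $u$. By (8), condition (3) holds for all $u_i$ outside a null set.

It remains to treat the exceptional quantiles. If some agent has one, take the first such agent $i$. Draw $s_i$ from the subprobability measure $\mu_i$, and invite him alone if a draw occurs and $s_i>u_i$. Otherwise invite nobody. By (8) and Assumption 1, such an invitation is feasible for $\mu_i$-almost every $s_i>0$. This changes the scheme only on a null set and makes (3) hold everywhere. ∎

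**Proof of Proposition 4.** (i) Let $\mathcal X$ be defined by (1) and let $w_i(x_i)=x_i/V$. Assumptions 1 and 2 hold. Every feasible outcome has $W(S,x)\le P(S)$. By the second part of Lemma A.1, every affordable $S$ has allowances that cover its costs and give $W(S,x)=P(S)$. Thus $\mathbb E[\mathrm{OPT}(c)]=P^{FB}$.

Take the offer scheme of Proposition 3. Its prices are at most the allowances, so they satisfy (1). By Lemma A.1, the designer can announce a rule that pays only invited finders and makes each invited agent's expected prize equal to his price when all invited agents search. An agent who does not search receives nothing, so searching amounts to accepting the invitation. By Proposition 2, truthful reports followed by search form an equilibrium. Its probability of success is $\mathbb E[P(S)]\ge\mathbb E[W]\ge\gamma P^{FB}$.

(ii) Let $V=1$, fix a small $\delta>0$, and put $\theta=1-2/e+\delta$. Let $D=N$ with probability $\delta$, and $D=\{i\}$ with probability $(1-\delta)/n$ for each $i$. Then $P(A)=\delta+(1-\delta)|A|/n$ for non-empty $A$. With $\xi_1,\dots,\xi_n$ independent and distributed as in Lemma A.3, let
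$$c_i=\frac{1-\delta}{n}+\frac{\delta}{n\theta}\,\xi_i .$$
The set $N$ is affordable whenever $\sum_i\xi_i\le n\theta$. By the law of large numbers, $P^{FB}\to1$ as $n\to\infty$.

Take any equilibrium of any scheme, and let $\bar y$ be the expected fraction of agents who search. The probability of success is at most $\delta+(1-\delta)\bar y$. Lemmas A.4 and A.3 give
$$(1-\delta)\bar y+\frac\delta\theta\Big(\bar y-\frac1e\Big)\ \le\ \sum_i\mathbb E[b_i(c_i)]\ \le\ \delta+(1-\delta)\bar y .$$
Hence $\bar y\le\theta+1/e=\gamma+\delta$, and the probability of success is at most $\gamma+2\delta$. Choose $\delta\le\varepsilon/2$ and $n$ large. ∎

**Proof of Proposition 5.** Let $\mathcal X$ consist of the outcomes whose set $S$ is admissible and whose allowances, extended by zeros, lie in $\mathcal P$. Apply Propositions 2 and 3 with constant functions $w_i$.

For optimality, use the instance of Anari et al. (2014). All values equal one, the costs are the $\xi_i$ of Lemma A.3, and the budget is $n\theta$ with $\theta=1-2/e+\delta$. The first best hires everyone with probability tending to one. By the envelope formula, interim participation and Lemma A.3, a mechanism that hires an expected fraction $\bar y$ pays at least $n(\bar y-1/e)$ in expectation. Hence $\bar y\le\gamma+\delta$. ∎

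**Proof of Proposition 6.** Let $\alpha$ have density $1/a$ on $[1/e,1]$ in the XOS case, and let $\alpha=1/2$ in the subadditive case. In both cases,
$$\mathbb E[\alpha\,\mathbf 1\{\alpha>a\}]\le(1-a)^+\qquad\text{for all }a\ge0. \tag{9}$$

**Step 1.** We define the allocation. Order the subsets of $N$ by decreasing value, breaking ties in a fixed way. For $t\in[0,1]^n$, let $O(t)$ be the first set that is feasible at the costs $Q_i(t_i)$. If $i\in O(t)$, lowering $t_i$ keeps $O(t)$ feasible and does not affect sets without $i$. So there is a cutoff $s_i=s_i(t_{-i})$ such that $i\in O(t)$ for $t_i<s_i$ and $i\notin O(t)$ for $t_i>s_i$. With $K_i=\max_{p\in\mathcal P}p_i$, left-continuity gives $Q_i(s_i)\le K_i$.

Draw one $\alpha$ for all agents. Call $i$ *active* if $u_i<\alpha$, and then set $t_i=u_i/\alpha$. For other agents, draw $t_i$ uniformly and independently. Given $\alpha$, the vector $t$ is uniform, and the agents are active with probability $\alpha$, independently of each other and of $t$. Hire $i$ if $u_i<\alpha s_i$. Almost surely, this hires exactly the active members of $O(t)$.

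If $v$ is XOS, some additive function lies below $v$ and agrees with it on $O(t)$. The expected value is therefore at least $\mathbb E[\alpha]\,\mathbb E[v(O(t))]=\gamma\,\mathbb E[v(O(t))]$. If $v$ is subadditive, the active and inactive parts of $O(t)$ have the same law, and their values sum to at least $v(O(t))$. This gives the fraction $1/2$.

**Step 2.** We define the interim payments. The cutoff $s_i$ is independent of $(\alpha,u_i)$. Put
$$\bar p_i(u)=\mathbb E\big[Q_i(\alpha s_i)\,\mathbf 1\{u<\alpha s_i\}\big]\le K_i .$$
With these expected payments, agent $i$ faces the random price $Q_i(\alpha s_i)$. By (2), truthful reporting is optimal and gives a non-negative payoff.

It remains to find $p:[0,1]^n\to\mathcal P$ with $\mathbb E[p_i\mid u_i]=\bar p_i(u_i)$ for all $i$. It suffices to do so almost everywhere, since an agent with an exceptional quantile can be paid $\bar p_i(u_i)$ while the others get nothing.

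The functions $p$ with values in $\mathcal P$ form a convex, weakly compact subset of $L^2$, and so do their conditional expectations. By the separation theorem and the measurable selection of maximizers, it is enough to prove, for all $\lambda_1,\dots,\lambda_n\in L^2[0,1]$, that
$$\sum_i\int_0^1\lambda_i\,\bar p_i\ \le\ \mathbb E\Big[\max_{p\in\mathcal P}\sum_i\lambda_i(u_i)\,p_i\Big]. \tag{10}$$
Replacing $\lambda_i$ by its positive part cannot lower the left-hand side, and it leaves the right-hand side unchanged because $\mathcal P$ is downward closed. So assume $\lambda_i\ge0$. Let $\lambda_i^*$ be its decreasing rearrangement and let $\Lambda_i(a)=\int_0^a\lambda_i^*$. The function $\Lambda_i$ is concave and non-decreasing, and the integral of $\lambda_i$ over any set of measure $a$ is at most $\Lambda_i(a)$.

**Step 3.** We bound the left-hand side of (10). Let $dQ_i$ be the measure with $dQ_i([0,t))=Q_i(t)$, and define
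$$g_i(t)=\int_{[0,t)}\lambda_i^*(t-\tau)\,dQ_i(\tau).$$
For fixed $s$ and $\tau$, Jensen's inequality and (9) give
$$\mathbb E\big[\mathbf 1\{\alpha s>\tau\}\Lambda_i(\alpha s)\big]=\mathbb E\big[\Lambda_i(\alpha s\,\mathbf 1\{\alpha s>\tau\})\big]\le\Lambda_i\big((s-\tau)^+\big).$$
Therefore,
$$\int_0^1\lambda_i\bar p_i\ \le\ \mathbb E\big[Q_i(\alpha s_i)\Lambda_i(\alpha s_i)\big]\ \le\ \mathbb E\int_{[0,s_i)}\Lambda_i(s_i-\tau)\,dQ_i(\tau)\ =\ \mathbb E\int_0^{s_i}g_i(t)\,dt .$$
Summing over $i$, the left-hand side of (10) is at most $\mathbb E\sum_{i\in O(t)}g_i(t_i)$.

**Step 4.** We again convert one agent at a time. Let $J_r(t)$ be the maximum of
$$\sum_{i\le r}\lambda_i^*(t_i)\,p_i+\sum_{i\in T}g_i(t_i)$$
over $p\in\mathcal P$ and $T\subseteq\{r+1,\dots,n\}$ with $p_i\ge Q_i(t_i)$ for $i\in T$. By Step 3, $\mathbb EJ_0$ is at least the left-hand side of (10). Also, $\mathbb EJ_n$ equals its right-hand side. So it suffices to show that $\mathbb EJ_{r-1}\le\mathbb EJ_r$.

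Fix $t_{-r}$ and drop the subscript $r$ from $Q$, $g$, $\lambda^*$, $\Lambda$ and $K$. For $x\in[0,K]$, let $\Psi(x)$ be the largest sum of the other agents' terms subject to $p_r=x$. This function is non-increasing. Put
$$L(x)=\Psi(0)-\Psi(x),\qquad\varphi(\lambda)=\sup_{x\in[0,K]}\big(\lambda x-L(x)\big)\ge0,$$
and let $E=\{t:Q(t)\le K,\ g(t)>L(Q(t))\}$. Then
$$J_r=\Psi(0)+\varphi(\lambda^*(t_r)),\qquad J_{r-1}=\Psi(0)+\mathbf 1\{t_r\in E\}\big(g(t_r)-L(Q(t_r))\big).$$
Let $\rho(t)$ be the Lebesgue measure of $E\cap(t,1]$. The map $\rho$ carries Lebesgue measure on $E\cap(\tau,1]$ to Lebesgue measure on $[0,\rho(\tau)]$. Hence
$$\int_Eg=\int\!\!\int_{E\cap(\tau,1]}\lambda^*(t-\tau)\,dt\,dQ(\tau)\ \le\ \int\Lambda(\rho(\tau))\,dQ(\tau)=\int_E\lambda^*(\rho(t))\,Q(t)\,dt .$$
It follows that
$$\int_E\big(g(t)-L(Q(t))\big)\,dt\ \le\ \int_E\varphi\big(\lambda^*(\rho(t))\big)\,dt\ \le\ \int_0^1\varphi(\lambda^*(t))\,dt .$$
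This proves $\mathbb EJ_{r-1}\le\mathbb EJ_r$, and with it (10).

**Step 5.** We prove optimality. Additive functions are XOS, so the instance in the proof of Proposition 5 settles the XOS case.

For the subadditive case, let $v(S)=\mathbf 1\{S\ne\varnothing\}+\mathbf 1\{S=N\}$. Each cost is $1$ with probability $\eta$ and $0$ otherwise, and the budget is $2\eta n$. The expected first-best value tends to $2$ as $n\to\infty$.

Let $y_i$ be the probability that agent $i$ is hired when his cost is $1$. Participation and incentive compatibility imply that both of his types receive at least $y_i$ in expectation. So $\sum_iy_i\le2\eta n$. With probability $1-o(1)$, at least $\eta n/2$ agents have cost $1$. The expected number of hired agents with cost $1$ therefore satisfies
$$\eta\sum_iy_i\ \ge\ \frac{\eta n}2\big(\Pr(S=N)-o(1)\big).$$
Thus $\Pr(S=N)\le4\eta+o(1)$, and the expected value is at most $1+4\eta+o(1)$. Letting $n\to\infty$ and then $\eta\to0$ completes the proof. ∎
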